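\documentclass[aps,pra,onecolumn,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermocrystallization of lattice dipolar bosons in an optical cavity:\\ a proof, the phase boundary, and the critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that lattice dipolar bosons in an optical cavity can acquire checkerboard order when heated. We prove that this happens in the thermodynamic limit. The proof holds at low filling for arbitrary on-site and dipolar repulsion, and at every filling for weak repulsion. We obtain the phase boundary as an explicit sum over exchange cycles, with a controlled error. In the dilute limit, heating induces order for $1.22\,t\le nV_{\rm ca}<2t$, where $n$ is the filling, $V_{\rm ca}$ the cavity coupling and $t$ the hopping amplitude. Both the freezing and the melting transition are then continuous, with mean-field exponents, and neither involves particle exchanges. For all fillings and repulsions we also prove a bound on the susceptibility that rules out the Ising universality classes previously assigned to the checkerboard transition.
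\end{abstract}

\maketitle

\section{Introduction}

An optical cavity gives atoms in a lattice an interaction of infinite range, which favors a checkerboard (CB) density pattern~\cite{Landig}. Adding dipolar repulsion produces broad solid and supersolid regions in the ground state~\cite{Hebib23}. Hebib, Zhang, Boninsegni and Capogrosso-Sansone~\cite{Hebib24} simulated this system at finite temperature, on lattices of up to $30\times30$ sites, and found that a uniform fluid can develop CB order on heating. They attributed this thermocrystallization to a suppression of exchanges by the cavity, in analogy with Ref.~\cite{Boninsegni}. They placed the CB transition in the two-dimensional Ising class, and in the $(2+1)$-dimensional Ising class at zero temperature.

Related effects are known in other settings. The closest analytical work is by Piazza, Strack and Zwerger~\cite{Piazza}, who showed that the self-organization threshold of an ideal continuum Bose gas is lowest at a nonzero temperature. Thermal enhancement of cavity-induced order also appears in dynamical mean-field theory~\cite{Li}. In the Mott-insulator limit, where hopping is neglected, He and Yi found mean-field exponents and re-entrant transitions~\cite{HeYi}. Recent simulations show thermocrystallization in a first-order coexistence region of the cavity Bose-Hubbard model~\cite{Wang}, and order at arbitrarily high temperature has been proved for certain classical models~\cite{Entropic}. To our knowledge, thermocrystallization has not been proved for mobile, interacting bosons in a cavity.

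In this paper we give such a proof for the Hamiltonian of Ref.~\cite{Hebib24}, locate the phase boundary, and correct the universality class. Section~\ref{sec:H} defines the model. Section~\ref{sec:M} introduces the order parameter and derives two facts about the free energy. Section~\ref{sec:R} states and proves the results, and Sec.~\ref{sec:C} summarizes them and their limits. One inequality for the ideal gas is proved in the Appendix.

\section{Hamiltonian}
\label{sec:H}

We place $N$ bosons on a periodic $L\times L$ square lattice with $L$ even, and let $L\to\infty$ with $N/L^2\to n>0$. The particle number is fixed, and $k_B=1$, $\beta=1/T$. The Hamiltonian is
\begin{equation}
H=H_0-\frac{V_{\rm ca}}{L^2}\Theta^2,\qquad
H_0=-t\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)
+\frac{U_s}{2}\sum_i n_i(n_i-1)
+\frac{V_{\rm dip}}{2}\sum_{i\ne j}\frac{n_in_j}{r_{ij}^3}.
\end{equation}
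Here $\Theta=\sum_i\sigma_in_i$, with $\sigma_i=+1$ on even sites and $-1$ on odd sites. The dipolar potential between two particles is summed over periodic images. We take $t>0$, $V_{\rm ca}>0$, $V_{\rm dip}\ge0$ and $0\le U_s\le\infty$, so hard-core bosons are included.

Two combinations of parameters will matter:
\begin{equation}
g=nV_{\rm ca},\qquad
\epsilon=\frac nt\,\bigl[\min(U_s,8t)+c_dV_{\rm dip}\bigr],
\end{equation}
where $c_d=\sum_{\mathbf r\ne0}|\mathbf r|^{-3}<\infty$. The parameter $\epsilon$ is small at low filling for any repulsion, and at any filling for weak repulsion.

\section{Method and order parameters}
\label{sec:M}

CB order is measured by
\begin{equation}
m^2=\lim_{L\to\infty}\langle\Theta^2\rangle/N^2,
\end{equation}
the weight of the Bragg peak at $(\pi,\pi)$. Let $F(g,b)$ be the limiting free energy per particle of $H-b\Theta$. Then $f(h)=F(0,h)$ is that of the cavity-free gas in a staggered potential $h$. The staggered susceptibility is $\chi(g)=-\partial_b^2F(g,0)$.

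The finite-volume free energies are even in $b$, concave in $g$, $b$ and $T$, and 1-Lipschitz in $g$ and $b$. Where convergence is not proved below, limits may be taken along any convergent subsequence of sizes. By concavity, $m^2$ lies between the left and right derivatives of $-F(g,0)$ with respect to $g$.

\emph{Elimination of the cavity term.} For all parameters and all $T\ge0$,
\begin{equation}
F(g,b)=\min_h\Bigl[f(h)+\frac{(h-b)^2}{4g}\Bigr].
\label{eq:min}
\end{equation}
This is the approximating-Hamiltonian formula~\cite{Bogolyubov}; we include a proof for the present model. With $\theta=N(h-b)/2g$,
\begin{equation}
-\frac gN\Theta^2-b\Theta=-h\Theta+\frac{N(h-b)^2}{4g}-\frac gN(\Theta-\theta)^2 .
\label{eq:square}
\end{equation}
Dropping the last term gives ``$\le$'' in Eq.~(\ref{eq:min}).

For the converse, group the eigenvalues of $\Theta$ into blocks of $L$ consecutive values, and delete the matrix elements of the Gibbs state between different blocks. This does not lower the entropy, and it changes only the hopping energy. Hopping connects consecutive eigenvalues, so on average over the $L$ offsets of the blocks that energy is multiplied by $1-1/L$. For some offset the cost is therefore at most $4tN/L$. The new state is a mixture of at most $N+1$ single-block states. The free energy of one of them exceeds that of the mixture by at most $T\ln(N+1)$. For that state, use Eq.~(\ref{eq:square}) with $\theta$ at the center of its block, so that $|\Theta-\theta|\le L$. All errors are $o(N)$, and the Gibbs variational principle for $H_0-h\Theta$ gives ``$\ge$''.

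Now define $g_c\ge0$ by
\begin{equation}
\frac1{4g_c}=\sup_{h\ne0}\frac{f(0)-f(h)}{h^2}.
\label{eq:gc}
\end{equation}
By Eq.~(\ref{eq:min}), $F(g,0)=f(0)$ for $g\le g_c$ and $F(g,0)<f(0)$ for $g>g_c$. Hence $m=0$ for $g<g_c$ and $m>0$ for $g>g_c$.

\emph{The ideal gas.} Put $\eta=\beta h$, $y=\eta^2$, $B=4\beta t$ and $M=\sqrt{B^2+y}$. In units of $T$, the one-particle energies are $\pm E$, where
\begin{equation}
E^2=y+\tfrac14B^2(\cos k_x+\cos k_y)^2\le M^2 .
\end{equation}
Let $\langle\cdot\rangle_k$ denote the Brillouin-zone average. At fugacity $z=e^{-a}$ with $a>M$, the logarithm of the grand partition function per site is
\begin{equation}
P_0(a,y)=\sum_{\ell\ge1}\frac{z^\ell}{\ell}\langle\cosh\ell E\rangle_k .
\label{eq:P0}
\end{equation}
In two dimensions the density $-\partial_aP_0$ diverges as $a\downarrow M$, so each $n$ fixes a unique $a$. The free energy per particle, in units of $T$, is $\varphi_0=-a-P_0/n$.

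Fix $n_1,T_0,\eta_1>0$ and consider the compact set
\begin{equation}
0\le n\le n_1,\qquad 0\le\beta\le1/T_0,\qquad|\eta|\le\eta_1 .
\label{eq:compact}
\end{equation}
The letter $K$ will denote constants that depend only on this set. By the implicit function theorem, $z/n$ and $\varphi_0-\ln n$ are analytic on it, including at $n=0$. Also $z\le n$, and $ze^M$ is bounded away from $1$. The Appendix proves that, throughout the set,
\begin{equation}
\partial_y^2\varphi_0>0 .
\label{eq:convex}
\end{equation}

\emph{The interacting gas.} We show that for small $\epsilon$, and $n,\beta>0$ in the set (\ref{eq:compact}), the limit $f$ exists and is analytic in $\beta$ and $y$, with
\begin{equation}
\bigl|(\beta\partial_\beta)^j\partial_y^{\,l}(\beta f-\varphi_0)\bigr|\le K\epsilon,\qquad 0\le j,l\le2 .
\label{eq:estimate}
\end{equation}

We use the loop representation of the grand partition function $\Xi$ of $H_0-h\Theta$~\cite{Ginibre}. A loop $\omega$ is a closed nearest-neighbor path on the time interval $[0,\ell]$, with $\ell$ an integer. It consists of $\ell$ strands of unit duration. If it has $J$ jumps, we call $|\omega|=\ell+J$ its size. Then
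\begin{align}
\Xi&=\sum_{p\ge0}\frac1{p!}\int\prod_{i=1}^pd\nu(\omega_i)\prod_{i<j}\bigl[1+\zeta(\omega_i,\omega_j)\bigr],\label{eq:Xi}\\
d\nu&=\frac{z^\ell}{\ell}(\beta t)^J\,e^{\eta\int_0^\ell\sigma_{\omega(u)}du}\,e^{-\beta W(\omega)}\,d\omega,
\qquad \zeta=e^{-\beta W(\omega,\omega')}-1 .
\end{align}
The measure $d\omega$ sums over $\ell$ and the visited sites, and integrates over the jump times. The quantities $W(\omega),W(\omega,\omega')\ge0$ are the time-integrated repulsions between distinct strands of one loop and of two loops.

Theorem 1 of Ref.~\cite{Ueltschi} states the following for complex $\nu$ and $\zeta$. Suppose that $|1+\zeta|\le1$, and that a function $\alpha\ge0$ satisfies $\int e^\alpha d|\nu|<\infty$ and
\begin{equation}
\int d|\nu|(\omega')\,|\zeta(\omega,\omega')|\,e^{\alpha(\omega')}\le\alpha(\omega)\quad\text{for all }\omega.
\label{eq:KP}
\end{equation}
Then the connected-graph series for $\ln\Xi$ converges absolutely. Its terms with two or more loops sum in modulus to at most $\int(e^\alpha-1)\,d|\nu|$.

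Take a point $(n,\bar\beta,\bar\eta)$ of the set (\ref{eq:compact}), with ideal-gas fugacity $\bar z$. Allow complex parameters in the polydisc
\[
|\beta/\bar\beta-1|<\delta,\qquad|\eta-\bar\eta|<\delta,\qquad|z|<e^\delta\bar z .
\]
For $\delta<1$ we have ${\rm Re}\,\beta>0$, so $|1+\zeta|\le1$. A factor $e^{2\delta|\omega|}$ in the loop weight multiplies both $z$ and $t$ by $e^{2\delta}$. For loops starting at a given site $i$ we therefore have
\begin{equation}
\int_{\omega(0)=i}e^{2\delta|\omega|}\,d|\nu|\le\sum_{\ell\ge1}\bigl(|z|e^{2\delta+M'}\bigr)^\ell\le Kn,
\label{eq:moment}
\end{equation}
where $M'^2=16|\beta t|^2e^{4\delta}+({\rm Re}\,\eta)^2$. The last step holds for a small fixed $\delta$, because $\bar ze^M$ is bounded away from $1$. The terms with $\ell\ge2$ contribute at most $Kn^2$.

Next we sum $|\zeta|$ over the translates of one loop:
\begin{equation}
\sum_{\mathbf r}|\zeta(\omega,\omega'+\mathbf r)|\le\kappa\,|\omega|\,|\omega'|,\qquad
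\kappa=\min(2,|\beta|U_s)+|\beta|c_dV_{\rm dip}.
\label{eq:translate}
\end{equation}
To see this, apply $|e^{-w}-1|\le\min(2,|w|)$, valid for ${\rm Re}\,w\ge0$, to the two parts of the repulsion separately. The dipolar part gives at most $|\beta|c_dV_{\rm dip}\ell\ell'$. The on-site part gives at most $|\beta|U_s\ell\ell'$, and also at most twice the number of translates for which the loops meet. The relative position of two strands with $j$ and $j'$ jumps takes at most $1+j+j'$ values. That number of translates is thus at most $\ell\ell'+J\ell'+\ell J'\le|\omega||\omega'|$, which proves Eq.~(\ref{eq:translate}). Note that $\kappa n\le K\epsilon$.

Treating the two sublattices of starting points separately, Eqs.~(\ref{eq:moment}) and (\ref{eq:translate}) give
\[
\int d|\nu|(\omega')\,|\zeta(\omega,\omega')|\,e^{\delta|\omega'|}\le K_1\epsilon|\omega| .
\]
So Eq.~(\ref{eq:KP}) holds with $\alpha=K_1\epsilon|\omega|$ once $K_1\epsilon\le\delta$. Clusters of two or more loops then contribute at most $K\epsilon nL^2$ to $\ln\Xi$. In the one-loop term, $W(\omega)=0$ for $\ell=1$, and $|e^{-\beta W(\omega)}-1|\le\kappa\ell^2$ otherwise. That term therefore differs from its ideal-gas value by at most $K\kappa n^2L^2$.

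Each Taylor coefficient of $L^{-2}\ln\Xi$ in $z$ is a finite sum over connected graphs, and it converges as $L\to\infty$ by dominated convergence. Indeed, for fixed loop shapes each edge of a spanning tree is bounded by a multiple of $(1+r)^{-3}$, where $r$ is the distance between the loops, and the other edges are bounded by $2$. By Eq.~(\ref{eq:translate}) the sum over positions is at most a polynomial in the loop sizes, which is integrable by Eq.~(\ref{eq:moment}). Vitali's theorem now gives an analytic limit on the polydisc,
\begin{equation}
P=\lim L^{-2}\ln\Xi,\qquad|P-P_0|\le K\epsilon n .
\end{equation}

On the polydisc $P_0/n$ is bounded, and $\partial_a^2P_0/n\ge1$ at the reference point. For small $\epsilon$, the equation $-\partial_aP=n$ therefore has an analytic solution $a(\beta,\eta)$ on a smaller polydisc of fixed size, within $K\epsilon$ of the ideal solution. There $\varphi=-a-P/n$ obeys $|\varphi-\varphi_0|\le K\epsilon$. It is even in $\eta$, and hence analytic in $y$. Cauchy's estimates give Eq.~(\ref{eq:estimate}) as soon as we know that $\beta f=\varphi$.

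The bound $\beta f\ge\varphi$ follows by keeping only the $N$-particle term of $\Xi$. For the converse we first show that, at fixed $L$, the free energy per particle of $H_0-h\Theta$ is nondecreasing in $N$. Reduce the Gibbs state of $N'>N$ bosons to $N$ of them. The one-body energy per particle is unchanged, and the repulsion per particle does not increase. The entropy per particle does not decrease, since strong subadditivity~\cite{LiebRuskai} makes the entropy of the $N$-particle marginal concave in $N$. This proves the monotonicity.

Now take $a'$ slightly below $a$, so that $n'=-\partial_aP(a')>n$. Since $P$ is differentiable, the exponential Chebyshev inequality shows that the grand-canonical density concentrates at $n'$. Some $N'=n'L^2+o(L^2)$ thus has probability at least $L^{-2}$. Monotonicity gives $\beta f\le-a'-P(a')/n'$, and letting $a'\to a$ completes the proof of Eq.~(\ref{eq:estimate}).

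\section{Results and discussion}
\label{sec:R}

The phase boundary is built from two functions of one variable,
\begin{equation}
Z(\tau)=I_0(2t\tau)^2=\sum_{j\ge0}\frac{(2j)!}{(j!)^4}(t\tau)^{2j},\qquad
\chi_1(\tau)=\frac1{Z(\tau)}\int_0^\tau Z(u)\,du ,
\label{eq:Z}
\end{equation}
where $I_0$ is the modified Bessel function. They are the partition function per site and the staggered susceptibility of a single particle at inverse temperature $\tau$. Define
\begin{equation}
\frac1{2g_0(n,T)}=\sum_{\ell\ge1}p_\ell\,\chi_1(\ell\beta),\qquad p_\ell=\frac{z^\ell Z(\ell\beta)}{n},
\label{eq:g0}
\end{equation}
with $z$ fixed by $\sum_\ell p_\ell=1$. The weight $p_\ell$ is the fraction of ideal bosons in exchange cycles of length $\ell$, and $p_1=1$ at $n=0$. We will see that $g_0\to2t$ as $T\to0$, while $g_*(n)=\min_Tg_0(n,T)$ satisfies
\begin{equation}
g_*(n)\le2t\,\frac{1+5n}{1.48+5n}<2t,\qquad g_*(0)<1.22\,t .
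\label{eq:window}
\end{equation}
Our results are the following.

\medskip\noindent
\textbf{(A) Phase boundary.} \emph{Given $n_1,T_0>0$, there are $\epsilon_0,K>0$ such that for $0<n\le n_1$, $\epsilon\le\epsilon_0$ and all $T\ge T_0$, the threshold $g_c$ is analytic in $T$ and}
\begin{equation}
|g_c/g_0(n,T)-1|\le K\epsilon .
\label{eq:A}
\end{equation}
\emph{The transition is continuous and mean-field. One has $m=0$ for $g\le g_c$, $\chi(g)=1/[2(g_c-g)]$ for $g<g_c$, and $m\propto(g-g_c)^{1/2}$ as $g\downarrow g_c$.}

\medskip\noindent
\textbf{(B) Thermocrystallization.} \emph{Fix $\bar n\ge0$, a coupling $g_*(\bar n)<g<2t$, and a tolerance $\Delta>0$. For every sufficiently small $T_0>0$ there is $\epsilon_0>0$ such that, if $|n-\bar n|+\epsilon\le\epsilon_0$, there are temperatures $T_0<T_-<T_+<\infty$ with}
\begin{equation}
\begin{array}{ll}
m^2\le\Delta&\text{for }0\le T<T_0,\\
m=0&\text{for }T_0\le T\le T_-,\\
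m>0&\text{just above }T_-\text{ and just below }T_+,\\
m=0&\text{for }T\ge T_+ .
\end{array}
\label{eq:B}
\end{equation}
\emph{If $\bar n=0$, then $m>0$ on all of $(T_-,T_+)$, and $m\propto|T-T_\pm|^{1/2}$ near its ends. In that case $T_\pm$ are, up to $O(n+\epsilon)$, the two roots of $2g\,\chi_1(1/T)=1$.}

\medskip\noindent
\textbf{(C) Susceptibility bound.} \emph{For all $n$, $U_s$, $V_{\rm dip}$ and $T\ge0$, and all $g<g_c$,}
\begin{equation}
0\le F(g,0)-F(g,b)\le\frac{b^2}{4(g_c-g)},\qquad\text{so that}\quad\chi(g)\le\frac1{2(g_c-g)} .
\label{eq:C}
\end{equation}

\medskip
Since $\epsilon\propto n$, the case $\bar n=0$ of (B) applies at low filling to any $U_s$ and $V_{\rm dip}$. This includes the values $U_s=20t$ and $2t\le V_{\rm dip}\le8t$ of Ref.~\cite{Hebib24}, with the cavity coupling chosen so that $1.22\,t\le nV_{\rm ca}<2t$. The case $\bar n>0$ gives thermocrystallization at every filling when the repulsion is weak.

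\emph{Proof of (A).} At $y=0$, Eq.~(\ref{eq:P0}) gives
\begin{equation}
-2\beta\,\partial_y\varphi_0=\frac\beta n\sum_\ell z^\ell\Bigl\langle\frac{\sinh\ell E}{E}\Bigr\rangle_k
=\frac1n\sum_\ell z^\ell\int_0^{\ell\beta}Z(u)\,du=\frac1{2g_0}.
\label{eq:slope}
\end{equation}
In particular, $\beta g_0$ is continuous and positive for $0\le n\le n_1$ and $0\le\beta\le1/T_0$. Choose $\eta_1=16\max\beta g_0$.

By Eqs.~(\ref{eq:convex}) and (\ref{eq:estimate}), $\partial_y^2(\beta f)>0$ on $[0,\eta_1^2]$ for small $\epsilon$. Write the slope of $\beta f$ at $y=0$ as $-1/(4\beta\tilde g)$. Then $\tilde g$ is analytic in $T$ and $|\tilde g/g_0-1|\le K\epsilon$, so we may assume $\eta_1\ge8\beta\tilde g$. By convexity, the supremum in Eq.~(\ref{eq:gc}) over $|\eta|\le\eta_1$ is the limit at $h\to0$, which is $1/(4\tilde g)$. For larger $|h|$ the quotient is at most $1/|h|\le1/(8\tilde g)$. Hence $g_c=\tilde g$, which proves Eq.~(\ref{eq:A}).

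Let $g\le2g_c$ and $b=0$. Since $f(h)\ge f(0)-|h|$, any minimizer in Eq.~(\ref{eq:min}) has $|h|\le4g$, and so $|\eta|\le\eta_1$. On that range $\beta f+y/(4\beta g)$ is strictly convex in $y$. It has a unique minimizer $y_*$, which is continuous in $g$ and $T$ and vanishes for $g\le g_c$. Thus $F(g,0)$ is differentiable and $m^2=y_*/(2\beta g)^2$. With $\Lambda=\partial_y^2(\beta f)|_{y=0}>0$, the condition for the minimum gives, above threshold,
\begin{equation}
m^2=\frac{g-g_c}{16\beta^3g_c^4\Lambda}+O\bigl((g-g_c)^2\bigr).
\label{eq:m}
\end{equation}
For $g<g_c$ the minimum at $h=0$ is unique and nondegenerate. Expanding Eq.~(\ref{eq:min}) in $b$, with $f''(0)=-1/(2g_c)$, gives $\chi(g)=1/[2(g_c-g)]$. \hfill$\square$

\emph{Shape of the boundary.} From Eq.~(\ref{eq:Z}),
\begin{equation}
\chi_1'=1-\chi_1Z'/Z .
\end{equation}
The ratio $Z'/Z$ rises from $0$ to $4t$, and its derivative is a positive energy variance. At any stationary point, therefore, $\chi_1''=-\chi_1(Z'/Z)'<0$, so there is at most one such point. Also $\chi_1(0)=0$, and $\chi_1(\infty)=1/(4t)$ by l'H\^opital's rule. The series in Eq.~(\ref{eq:Z}) gives
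\begin{equation}
t\chi_1>0.257,\quad0.37,\quad0.41\qquad\text{at}\qquad t\tau=\tfrac27,\quad\tfrac12,\quad\tfrac45,
\label{eq:values}
\end{equation}
respectively. Hence $\chi_1$ has exactly one maximum, and $\chi_1>1/(4t)$ for all $t\tau\ge2/7$. The maximum lies at $1/\tau=T_*\simeq1.29\,t$, and $g_*(0)\simeq1.216\,t$.

Equation~(\ref{eq:g0}) averages $\chi_1$ over arguments $\ell\beta\ge\beta$. It follows that $g_0\to2t$ as $T\to0$, uniformly in $n$, and that
\begin{equation}
g_0(n,T)<2t\qquad\text{for every $n$ and all }0<T\le3.5\,t .
\end{equation}
At high temperature $g_0\to\infty$, because $\beta g_0$ is bounded below. The boundary is thus re-entrant at every filling.

To obtain Eq.~(\ref{eq:window}), use $Z(\ell\beta)\le Z(\beta)e^{(\ell-1)B}$. This gives $n\le zZ(\beta)/(1-ze^B)$, that is, $p_1\ge1/[1+ne^B/Z(\beta)]$. At $T=2t$ we have $e^B/Z(\beta)<5$. Equation~(\ref{eq:values}) then yields $t/(2g_0)\ge0.25+0.12/(1+5n)$, which is the first bound. The last value in Eq.~(\ref{eq:values}) gives the second.

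\emph{Proof of (B).} Let $g'=(g+2t)/2$, and take $T_0$ so small that $g_0>g'$ for all $T\le T_0$. The minimum of $g_0(\bar n,\cdot)$ is then attained above $T_0$. By (A), for small $\epsilon_0$ the analytic function $g_c(T)$ exceeds $g'$ at $T_0$, falls below $g$ at that minimum, and diverges as $T\to\infty$. The set of $T\ge T_0$ with $g_c(T)<g$ is therefore a nonempty finite union of bounded open intervals. Its extreme endpoints are $T_\pm$. This proves the last three lines of Eq.~(\ref{eq:B}).

If $\bar n=0$, Eqs.~(\ref{eq:estimate}) and (\ref{eq:slope}) give $\ln g_c=-\ln[2\chi_1(\beta)]+O(n+\epsilon)$ uniformly for $T\ge T_0$. The same holds after applying $\beta\partial_\beta$. The equation $2g\chi_1=1$ has exactly two roots, both simple, so the same is true of $g_c(T)=g$. The exponent $1/2$ follows from Eq.~(\ref{eq:m}).

It remains to treat $0\le T<T_0$. We display the temperature as a subscript and set $b=h=0$ in $F$ and $f$. Dropping the repulsion in Eq.~(\ref{eq:min}) gives
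\[
F_{T=0}(g')\ge\min_h\Bigl[-\sqrt{16t^2+h^2}+\frac{h^2}{8t}\Bigr]=-4t .
\]
Let $\lambda=T/T_0$, and let $e_0$ be the energy per particle of the cavity-free gas at $T_0$. Since $F_{T_0}(g')=f_{T_0}$, concavity in $T$ gives
\[
F_T(g')\ge\lambda f_{T_0}-(1-\lambda)4t,\qquad F_T(g)\le f_T\le\lambda f_{T_0}+(1-\lambda)e_0 .
\]
Concavity in $g$ then implies
\begin{equation}
m^2\le\frac{F_T(g)-F_T(g')}{g'-g}\le\frac{e_0+4t}{g'-g}.
\end{equation}
By Eq.~(\ref{eq:estimate}), $e_0\le-\sum_\ell p_\ell(Z'/Z)(\ell/T_0)+K\epsilon\le-(Z'/Z)(1/T_0)+K\epsilon$. Taking first $T_0$ and then $\epsilon_0$ small gives $m^2\le\Delta$. \hfill$\square$

\emph{Proof of (C).} The lower bound holds because $F$ is even and concave in $b$. Equation~(\ref{eq:gc}) says that $f(h)\ge f(0)-h^2/(4g_c)$ for all $h$. Inserting this in Eq.~(\ref{eq:min}) and minimizing gives $F(g,b)\ge f(0)-b^2/[4(g_c-g)]$. Finally, $F(g,0)=f(0)$. \hfill$\square$

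Result (C) has no small parameter, so it applies at the fillings and couplings simulated in Refs.~\cite{Hebib23,Hebib24}. A critical point with $V_{\rm ca}>0$ has $m=0$ and infinite susceptibility, and must therefore lie at $g=g_c$. If $V_{\rm ca}$ is lowered from that point, Ising scaling requires $\chi$ to be at least of order $(g_c-g)^{-\gamma}$. Here $\gamma=7/4$ in two dimensions and $\gamma\simeq1.24$ in $2+1$ dimensions, while Eq.~(\ref{eq:C}) allows only $\gamma\le1$. Neither the thermal nor the ground-state transition can thus be in the stated Ising class.

That an infinite-range coupling changes short-range critical behavior is known for spin models~\cite{Capel,Nakada,Mori}. Ising scaling can survive there as a finite-size crossover~\cite{Nakada}, which may explain why it describes the data of Ref.~\cite{Hebib24}. For larger lattices we expect, but have not proved, the mean-field law $\langle\Theta^2\rangle/N^2\propto L^{-1}$ at criticality, in place of $L^{-1/4}$.

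The results also identify the mechanism in the regime of (B). For $g\le g_c$ the cavity leaves the free energy unchanged. It produces order when the susceptibility of the cavity-free gas reaches $1/(2g)$, and that susceptibility grows on heating, as in the continuum ideal gas~\cite{Piazza}. A staggered potential flattens the lower band, which at low temperature raises the entropy, by $\tfrac12h^2\partial_T\chi(0)$ per particle to leading order.

A suppression of exchanges is not needed for this. As $n\to0$ the weight of all cycles with $\ell\ge2$ vanishes on both sides of $T_-$, yet heating lowers $g_0$ by $39\%$. Exchanges in fact narrow the window of couplings: Eq.~(\ref{eq:g0}) is an average of values of $\chi_1$, so $g_*(n)>g_*(0)$ for every $n>0$. This agrees with the view that exchanges stabilize the fluid~\cite{Boninsegni}.

\section{Conclusion}
\label{sec:C}

We have proved that interacting lattice bosons in a cavity can pass, on heating, from a phase with no CB order into an ordered phase and out of it again. This holds at low filling for any on-site and dipolar repulsion, and at any filling for weak repulsion. In these regimes the boundary is given by Eq.~(\ref{eq:g0}) up to a relative error $O(\epsilon)$, and the transition is continuous and mean-field. Ising criticality is excluded at all fillings and repulsions whenever $V_{\rm ca}>0$.

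We have not estimated $\epsilon_0$ numerically, and (A) and (B) do not cover strong repulsion at $n\gtrsim0.3$. There the evidence for re-entrance remains that of Ref.~\cite{Hebib24}. Below the temperature $T_0$, which can be taken arbitrarily low as $\epsilon\to0$, we have shown that $m$ is arbitrarily small but not that it vanishes. We have not addressed superfluidity.

\appendix*
\section{Convexity of the ideal-gas free energy}

We prove Eq.~(\ref{eq:convex}). Since $\partial_a^2P_0>0$, for every real constant $c$
\begin{equation}
n\,\partial_y^2\varphi_0=-\partial_y^2P_0+\frac{(\partial_a\partial_yP_0)^2}{\partial_a^2P_0}\ \ge\ -(\partial_y+c\,\partial_a)^2P_0 .
\label{eq:dir}
\end{equation}
Write $s=E^2$ and $C(s)=\cosh\sqrt s$, with primes denoting $d/ds$. Comparing power series gives $C''\le C'/6\le C/12$.

\emph{Case $M<4/5$.} With $A=\cosh a$, Eq.~(\ref{eq:P0}) sums to $P_0=a/2-\tfrac12\langle\ln2(A-C)\rangle_k$. The right side of Eq.~(\ref{eq:dir}) is then $\tfrac12\langle Q/(A-C)^2\rangle_k$, where
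\[
Q=(A-C)(c^2A-C'')-(c\sinh a-C')^2 .
\]
If $a<\sqrt3$, take $c=1/(2a)$. Then $c\sinh a=C'(a^2)$ and $0\le C'(a^2)-C'(s)\le(A-C)/6$, so
\[
Q\ge(A-C)\Bigl[\frac A{4a^2}-\frac C{12}-\frac{A-C}{36}\Bigr]\ge(A-C)A\Bigl[\frac1{4a^2}-\frac1{12}\Bigr]>0 .
\]
If $a\ge\sqrt3$, take $c=1/2$. Since $1\le2C'\le\sinh a$,
\[
4Q\ge(A-C)(A-C/3)-(\sinh a-1)^2\ge A\bigl(2\tanh\sqrt3-\tfrac43\cosh\tfrac45\bigr)>0.09\,A .
\]
As $n\to0$ the product $nA$ stays bounded, so $\partial_y^2\varphi_0>0$ at $n=0$ as well.

\emph{Case $M\ge4/5$.} Take $c=1/(2M)$. The right side of Eq.~(\ref{eq:dir}) becomes
\begin{equation}
\frac14\sum_\ell\ell^3z^\ell\langle G_{\ell M}(\ell^2s)\rangle_k,\qquad
G_M=-4C''+\frac{4C'}M-\frac C{M^2}.
\end{equation}
The $\ell$th average is the first one with $B$ and $\eta$ multiplied by $\ell$. It thus suffices to show $\langle G_M(s)\rangle_k>0$ whenever $M\ge4/5$. The term $\ell=1$ then also covers $n=0$.

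Let $v=E\coth E$. Direct evaluation gives
\[
G_M=\cosh E\,\Bigl[\frac{\tanh E-E/\cosh^2E}{E^3}-\Bigl(\frac1v-\frac1M\Bigr)^2\Bigr].
\]
The function $\tanh E-E/\cosh^2E-\tfrac23\tanh^3E$ vanishes at $0$ and has derivative $2\tanh E\,(E-\tanh E)/\cosh^2E\ge0$. Hence
\begin{equation}
G_M\ge\frac{\cosh E}{v^3}\Bigl[\frac23-v\Bigl(1-\frac vM\Bigr)^2\Bigr].
\label{eq:Glow}
\end{equation}
If $v\ge M$, then $v(1-v/M)^2\le M\coth M\,(\coth M-1)^2$. This bound decreases with $M$ and is below $0.31$ at $M=4/5$, so $G_M>0$. If $v<M$, then $v(1-v/M)^2\le4M/27$. Thus $G_M>0$ pointwise when $M<9/2$. The same is true when $B=0$, since then $E=M$.

There remains the case $M\ge9/2$, $B>0$, for which we need three estimates.

First, we bound the negative part of $G_M$. For $v<M$ set $x=M-v$, $r=M/v$ and $x_0=2r^2/[3(r-1)]$. From $v-E=2E/(e^{2E}-1)\ge e^{-2E}$ we get $\cosh E\le e^v/2$. Equation~(\ref{eq:Glow}) then gives
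\[
-G_M\le\frac{e^M}{2M^4}\,r^2e^{-x}x\max(x-x_0,0).
\]
Write $x=x_0+w$, and use $we^{-w}\le1/e$ and $w^2e^{-w}\le4/e^2$ for $w\ge0$. This yields
\[
e^{-x}x\max(x-x_0,0)\le(x_0+\tfrac32)e^{-x_0-1}\le5e^{-0.8x_0-1.7},
\]
where the last step uses $u\le5e^{u/5-1}$. Moreover $x_0\ge16(r+2)/27$, which is equivalent to $(r-4)^2\ge0$. With $q=64/135$ we have $5r^2e^{-q(r+2)-1.7}\le20q^{-2}e^{-2q-3.7}<0.86$. Therefore
\begin{equation}
G_M\ge-0.43\,e^M/M^4\qquad\text{on }[0,M^2].
\label{eq:neg}
\end{equation}

Second, we bound the uniform average of $G_M$ over $[y,M^2]$, an interval of length $B^2$. An antiderivative with respect to $s$ is
\[
\frac{2\cosh E}{M^2}+\frac{4e^{-E}}M-\frac{2\sinh E}E\Bigl(1-\frac EM\Bigr)^2 .
\]
Let $d=M-|\eta|$, so that $d\le B^2/M$. Convexity of $C$ gives $\cosh M-\cosh\eta\ge B^2(\cosh M-1)/M^2$. Since $(e^d-1-d)/d^2$ increases with $d$, we also have $e^{-|\eta|}-e^{-M}\le de^{-M}+d^2/M^2$. The last term of the antiderivative contributes at least $2d^2/M^2$, which is at least $4d^2/M^3$. Together these give, for $M\ge9/2$,
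\begin{equation}
\frac1{B^2}\int_y^{M^2}G_M\,ds\ge\frac{e^M-2-4M^2e^{-M}}{M^4}\ge0.96\,\frac{e^M}{M^4}.
\label{eq:avg}
\end{equation}

Third, we bound the density of $s$ from below. We can write $s=y+B^2X$, where $X=\cos^2\theta_1\cos^2\theta_2$ and the angles $\theta_{1,2}=(k_x\pm k_y)/2$ may be taken independent and uniform. The density of $X$ on $(0,1)$ is
\[
\frac1{\pi^2}\int_X^1\frac{du}{\sqrt{Xu(1-u)(u-X)}}\ge\frac1{\pi^2}\int_X^1\frac{du}{\sqrt{(1-u)(u-X)}}=\frac1\pi .
\]
The distribution of $s$ is therefore a mixture in which the uniform distribution on $[y,M^2]$ has weight $1/\pi$. Applying Eq.~(\ref{eq:avg}) to that part and Eq.~(\ref{eq:neg}) to the rest,
\[
\langle G_M\rangle_k\ge\frac{e^M}{\pi M^4}\bigl[0.96-0.43(\pi-1)\bigr]>0 .
\]
This completes the proof of Eq.~(\ref{eq:convex}).

\end{document}
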